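\documentclass[11pt]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}

\title{Small Even Covers by Halving Buckets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An even cover in a hypergraph is a nonempty set of hyperedges in which all degrees are even. Feige conjectured that $Cn(n/l)^{k/2-1}$ hyperedges in a $k$-uniform hypergraph on $n$ vertices force an even cover of size $O(l\log n)$. Hsieh, Kothari, Mohanty, Munh\'a Correia and Sudakov proved this with an extra factor in the number of hyperedges, namely $\log n$ for even $k$ and $(\log n)^{1/(k+1)}$ for odd $k$, and two recent papers removed the factor. In all three proofs, odd $k$ is much harder than even $k$: one decomposes the hypergraph by co-degrees and then prunes or reweights an auxiliary graph.

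We give a short, self-contained proof of the conjectured bound, with absolute constants, that needs neither step. For even $k$ we follow Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang. For odd $k$ we take arbitrary sets of hyperedges through a common vertex and repeatedly cut them into arbitrary halves. Co-degrees never appear.
\end{abstract}

\section{Introduction}
A nonempty set $\mathcal{C}$ of hyperedges of a hypergraph $\cH$ is called an \emph{even cover} when
\[
\bigoplus_{E\in\mathcal{C}}E=\emptyset,
\]
where $\oplus$ denotes symmetric difference. This note concerns the number of hyperedges needed to force a small even cover in a $k$-uniform hypergraph. We assume $k\ge2$ throughout, since distinct singletons never form an even cover.

\paragraph{Even Covers and Sparse Vectors}
If hyperedges are viewed as vectors of weight $k$ in $\F_2^n$, an even cover is a linear dependency among them. When these vectors are the columns of a parity check matrix, the size of the smallest even cover is the distance of the code. In particular, any $n+1$ hyperedges contain an even cover.

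\paragraph{Density and Girth}
In a graph, a smallest even cover is a shortest cycle, and the Moore bound of Alon, Hoory and Linial~\cite{AHL} shows that average degree $3$ already forces one of length $O(\log n)$. For larger $k$, Naor and Verstra\"ete~\cite{NV} obtained even covers of size $O(\log n)$ from $n^{k/2}\log^{O(1)}n$ hyperedges.

\paragraph{Feige's Conjecture}
Motivated by certificates of unsatisfiability for random formulas~\cite{FKO}, Feige~\cite{Feige} predicted what happens between $n$ and $n^{k/2}$ hyperedges.

\begin{conj}\label{conj}
For each $k$ there is a constant $C$ such that, whenever $1\le l\le n$, a $k$-uniform hypergraph with $n$ vertices and at least $Cn(n/l)^{k/2-1}$ hyperedges has an even cover of size $O_k(l\log n)$.
\end{conj}

\noindent Guruswami, Kothari and Manohar~\cite{GKM} proved this up to a polylogarithmic factor in the number of hyperedges, using the \emph{Kikuchi graphs} of Wein, El Alaoui and Moore~\cite{WEM}. Hsieh, Kothari and Mohanty~\cite{HKM} lowered the factor to $\log n$. The main theorem of Hsieh, Kothari, Mohanty, Munh\'a Correia and Sudakov~\cite[Theorem~1.2]{HKMMS} gives, for $k\le l\le n$ and by combinatorial arguments, the factor $\log n$ when $k$ is even and the factor $(\log n)^{1/(k+1)}$ when $k$ is odd and $l\le n/\log^2n$. In 2026 the conjecture was settled by Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang~\cite{BKNPW} with the polynomial method, and independently by Schmidhuber and Hastings~\cite{SH} with a spectral method.

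\subsection{Our Results}
We give a simpler proof of the following statement.

\begin{thm}\label{thm:main}
Let $2\le k\le l\le n$ be integers. Every $k$-uniform hypergraph with $n$ vertices and at least $2^{12}\,n(n/l)^{k/2-1}$ hyperedges has an even cover of size at most $16\,l\log_2(2n/l)$.
\end{thm}

\noindent Since $2n/l\le n$, this contains both parts of \cite[Theorem~1.2]{HKMMS}, without the logarithmic factors and without the restriction $l\le n/\log^2n$. It also gives all of Conjecture~\ref{conj}, because for $l<k$ one can apply it with $k$ in place of $l$. A bound of this form with absolute constants is already in~\cite{SH}, so our contribution is the proof.

\paragraph{Avoiding co-degrees}
For even $k$ the proof in~\cite{BKNPW} is very short, and we keep it. The difficulty of the known proofs lies in odd $k$, where hyperedges are used in pairs whose common vertices cancel, as in~\cite{GKM,HKM}. These pairs may overlap in many ways. To control the overlaps, \cite{HKMMS} cleans the hypergraph and then analyzes two kinds of Kikuchi graph, each with its own deletion argument. The proof in~\cite{BKNPW} imports the co-degree decomposition of~\cite{HKM} and treats large and small intersections separately. For small intersections it builds a Kikuchi graph on two copies of the vertex set, imports the pruning estimate of~\cite{HKM}, and thins the result to matchings. The proof in~\cite{SH} packs the hypergraph with families of bounded co-degrees and weights the Kikuchi edges according to their conflicts.

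Our proof has no co-degree decomposition, no cases according to intersection size, and no pruning or weighting estimate. They are replaced by a greedy observation about graphs (Lemma~\ref{lem:pairs}) and two inequalities that hold however the hyperedges intersect (Claim~\ref{claim:split}). No result from the papers above is assumed.

\section{Preliminaries}
\subsection{Notation and definitions}
Logarithms are to base $2$. A hypergraph $\cH$ on $[n]$ is identified with its set of hyperedges. We identify subsets of $[n]$ with vectors in $\F_2^n$, and subsets of $\cH$ with vectors in $\F_2^{\cH}$. For an integer $L\ge1$, let $\Omega$ be the family of all subsets of $[n]$ of size \emph{at most} $L$. A \emph{matching} on a set is a collection of disjoint two-element subsets.

\begin{defn}
For $\cD\subseteq\cH$, a \emph{$\cD$-matching} is a matching on $\Omega$ such that, for each of its pairs $\{S,T\}$, the set $S\oplus T$ is a sum of at most two hyperedges of $\cD$.
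\end{defn}

\subsection{Known tools}
The next two lemmas are the dimension count and the ball-growing argument of~\cite{BKNPW}, adapted from sets of size exactly $L$ to sets of size at most $L$. As noted there, the first is related to a bound of Haussler, Littlestone and Warmuth~\cite{HLW}. In both lemmas, $\cD_1,\dots,\cD_s$ are disjoint subsets of $\cH$.

\begin{lem}\label{lem:poly}
Let $\pi:\F_2^{\cH}\to\F_2^n$ be an affine map that sends a set $X$ injectively into $\Omega$. For each $i$, let $M_i$ be a matching on $X$ whose pairs differ only in coordinates from $\cD_i$. Then $\sum_i|M_i|\le L|X|$.
\end{lem}
\begin{proof}
For $x\in X$, the polynomial $f_x(y)=\prod_{v\in\pi(x)}\pi(y)_v$ has degree at most $L$ in $y$, and it equals $1$ exactly when $\pi(x)\subseteq\pi(y)$. If $X$ is ordered by $|\pi(x)|$, the matrix $(f_x(y))_{x,y\in X}$ is triangular with ones on the diagonal. Hence the monomials of degree at most $L$ span all functions $X\to\F_2$, and we can choose $|X|$ of them that form a basis.

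The functions that are constant on each pair of $M_i$ form a subspace of dimension $|X|-|M_i|$, which contains every monomial with no variable from $\cD_i$. So at least $|M_i|$ basis monomials have a variable from $\cD_i$. Each basis monomial is counted in this way for at most $L$ values of $i$.
\end{proof}

\begin{lem}\label{lem:grow}
For each $i$, let $M_i$ be a $\cD_i$-matching. If $\sum_i|M_i|\ge2L|\Omega|$, then $\cH$ has an even cover of size at most $4\log|\Omega|+4$.
\end{lem}
\begin{proof}
Let $G$ be the multigraph on $\Omega$ whose edges of color $i$ are the pairs of $M_i$. Take a minimal nonempty $U\subseteq\Omega$ that spans at least $2L|U|$ edges. For nonempty $A\subseteq U$, the set $U\setminus A$ spans at most $2L|U\setminus A|$ edges, so at least $2L|A|$ edges of $G[U]$ meet $A$. Fix $S_0\in U$ and put
\[
\pi(x)=S_0\oplus\bigoplus_{E\in x}E,\qquad
X_j=\{x\subseteq\cH:\ |x|\le2j,\ \pi(x)\in U\},\qquad
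t=\lfloor\log|\Omega|\rfloor+1 .
\]
If $\pi(x)=\pi(y)$ for distinct $x,y\in X_t$, then $x\oplus y$ is an even cover of size at most $4t$. Suppose instead that $\pi$ is injective on $X_t$.

For $0\le j<t$, at least $2L|X_j|$ edges of $G[U]$ meet $\pi(X_j)$. Each such edge, say of color $i$, is the image under $\pi$ of a pair $\{x,x\oplus z\}$ with $x\in X_j$, $z\subseteq\cD_i$ and $|z|\le2$. These pairs lie in $X_{j+1}$, and those of one color are disjoint because their images are. Lemma~\ref{lem:poly} therefore gives $2L|X_j|\le L|X_{j+1}|$. As $|X_0|=1$, we get $|X_t|\ge2^t>|\Omega|$, which contradicts injectivity.
\end{proof}

\section{Even \texorpdfstring{$k$}{k}, and the plan for odd \texorpdfstring{$k$}{k}}\label{sec:setup}
We first fix the setting for both parities. Suppose that $\cH$ is a counterexample to Theorem~\ref{thm:main}, and put
\[
q=n/l,\qquad r=\lfloor k/2\rfloor,\qquad L=4l,\qquad N=\binom nL .
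\]
Linear algebra gives an even cover of size at most $n+1$, which is at most $12l$ if $q<12$. Hence $q\ge12$, that is, $L\le n/3$. It follows that $\binom n{j-1}\le\frac12\binom nj$ for $1\le j\le L$, and so $|\Omega|\le2N$. Also $N\le(en/L)^L\le q^{4l}$, whence $4\log|\Omega|+4\le16l\log q+8\le16l\log(2q)$. By Lemma~\ref{lem:grow}, whenever $\cD_1,\dots,\cD_s\subseteq\cH$ are disjoint and each $M_i$ is a $\cD_i$-matching,
\begin{equation}\label{eq:budget}
\sum_i|M_i|<2L|\Omega|\le16\,lN .
\end{equation}
Let $\alpha$ be the probability that a uniformly random $2l$-subset of $[n]$ contains a given $r$-set. Since $r\le l/2$ and $(3/2)^r\ge r$,
\begin{equation}\label{eq:alpha}
\alpha=\prod_{i=0}^{r-1}\frac{2l-i}{n-i}\ge\Big(\frac{3l}{2n}\Big)^r\ge r\,q^{-r}.
\end{equation}

\subsection{Feige's problem for even \texorpdfstring{$k$}{k}}
\begin{proof}[Proof of Theorem~\ref{thm:main} for $k=2r$]
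For $E\in\cH$, the pairs $\{S,S\oplus E\}$ contained in $\Omega$ form an $\{E\}$-matching. It covers every $L$-set $S$ that contains a fixed half of $E$, because then $|S\oplus E|\le|S|$. So it has at least $\alpha N/2$ pairs. By \eqref{eq:budget} and \eqref{eq:alpha}, $|\cH|<32l/\alpha\le32\,nq^{k/2-1}$, a contradiction.
\end{proof}

\subsection{Feige's problem for odd \texorpdfstring{$k$}{k}}
Here is an informal outline for $k=2r+1$. We group hyperedges into $n$ buckets, each with a common vertex, and remove that vertex. Say that a set \emph{hits} a hyperedge if it contains a fixed half of what remains. A random $2l$-set hits, on average, a large multiple of $\sqrt{nl}$ hyperedges. If these fell into the $n$ buckets independently, the birthday paradox would give a large multiple of $l$ buckets that are hit twice. We will see that \eqref{eq:budget} forbids this.

The obstacle is that the hits may cluster in a few buckets. However, \eqref{eq:budget} applies equally to the halves of the buckets, to their quarters, and so on. At each scale only $O(l)$ parts are hit twice on average, so a round of halving adds only $O(l)$ to the expected number of parts that are hit. After $O(r\log q)$ rounds the parts are single hyperedges. Thus clustering accounts for only $O(rl\log q)$ hits, which is too few, because $\sqrt{nl}=l\sqrt q$.

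\section{Even covers in hypergraphs for odd \texorpdfstring{$k$}{k}}
We keep the setting of Section~\ref{sec:setup}, now with $k=2r+1$. Choose the integer $J$ so that $d=2^J$ satisfies
\begin{equation}\label{eq:d}
2^9q^{r-1/2}\le d<2^{10}q^{r-1/2}.
\end{equation}
Then $|\cH|\ge4dn$. Among any $2dn$ hyperedges, some $2d$ share a vertex. So we can greedily choose disjoint \emph{buckets} $\cB_1,\dots,\cB_n\subseteq\cH$, where $\cB_i$ consists of $2d$ hyperedges through a vertex $v_i$. The vertices $v_i$ need not be distinct.

For $E\in\cB_i$, write $\tilde E=E\setminus\{v_i\}$, and fix any $r$ of the $2r$ vertices of $\tilde E$. A set \emph{hits} $E$ if it contains these $r$ vertices.

\begin{defn}
For a subset $\cD$ of a bucket, let
\begin{align*}
p_1(\cD)&=\Pr[\text{a uniformly random $2l$-subset of $[n]$ hits at least one hyperedge of }\cD],\\
p_2(\cD)&=\Pr[\text{a uniformly random $4l$-subset of $[n]$ hits at least two hyperedges of }\cD].
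\end{align*}
\end{defn}

\subsection{The Kikuchi graph of a bucket}
The following observation produces a large matching with no upper bound on the degrees. This is why we do not have to prune.

\begin{lem}\label{lem:pairs}
If a simple graph has $m$ vertices of degree at least two, then it has at least $m/4$ disjoint pairs of vertices such that each pair has a common neighbor.
\end{lem}
\begin{proof}
Take a maximal collection of disjoint such pairs, and let $W$ be their union. By maximality, no vertex of the graph has two neighbors outside $W$. Hence each vertex outside $W$ of degree at least two has a neighbor in $W$, and no two of these vertices share a neighbor. So there are at most $|W|$ of them, and $m\le2|W|$.
\end{proof}

\begin{claim}\label{claim:twice}
If $\cD_1,\dots,\cD_s$ are disjoint and each lies within a bucket, then $\sum_ip_2(\cD_i)\le64l$.
\end{claim}
\begin{proof}
Consider the Kikuchi graph on $\Omega$ in which $S$ and $T$ are adjacent when $S\oplus T=\tilde E$ for some $E\in\cD_i$. If an $L$-set $S$ hits $E\in\cD_i$, then $|S\oplus\tilde E|\le|S|$, so $S\oplus\tilde E$ is a neighbor of $S$. Distinct hyperedges of $\cD_i$ give distinct neighbors. Thus at least $p_2(\cD_i)N$ vertices have degree at least two.

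Two vertices with a common neighbor differ by $\tilde E\oplus\tilde F=E\oplus F$ for some $E,F\in\cD_i$. So Lemma~\ref{lem:pairs} yields a $\cD_i$-matching with at least $p_2(\cD_i)N/4$ pairs. Now sum over $i$ and apply \eqref{eq:budget}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for odd \texorpdfstring{$k$}{k}}
We need to know how $p_1$ behaves when a set is cut in two.

\begin{claim}\label{claim:split}
If a subset $\cD$ of a bucket is partitioned into $\cD'$ and $\cD''$, then
\[
\text{\upshape(a)}\quad p_1(\cD')\,p_1(\cD'')\le p_2(\cD),
\qquad\qquad
\text{\upshape(b)}\quad p_1(\cD')+p_1(\cD'')-p_1(\cD)\le p_2(\cD).
\]
\end{claim}
\begin{proof}
Let $R'$ and $R''$ be independent uniformly random $2l$-sets, and let $S$ be a uniformly random $4l$-set containing $R'\cup R''$. By symmetry, $S$ is uniform among all $4l$-subsets of $[n]$. The left side of (a) is the probability that $R'$ hits a member of $\cD'$ and $R''$ hits a member of $\cD''$. The left side of (b) is the probability that $R'$ hits both a member of $\cD'$ and a member of $\cD''$. In either event, $S$ hits two members of $\cD$.
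\end{proof}

Cut each bucket $\cB_i$ into two halves of size $d$. By (a), one of them, which we call $\cB_i'$, has $p_1(\cB_i')\le\sqrt{p_2(\cB_i)}$. The Cauchy--Schwarz inequality and Claim~\ref{claim:twice} give
\[
\sum_{i=1}^np_1(\cB_i')\le\Big(n\sum_{i=1}^np_2(\cB_i)\Big)^{1/2}\le8\sqrt{nl}.
\]
Starting from the parts $\cB_1',\dots,\cB_n'$, perform $J$ rounds, in each of which every part is cut into two equal halves. By (b) and Claim~\ref{claim:twice}, one round increases the sum of $p_1$ over all parts by at most $64l$. At the end there are $nd$ parts, each a single hyperedge with $p_1=\alpha$. Therefore
\[
nd\,\alpha\le8\sqrt{nl}+64\,lJ,
\qquad\text{that is,}\qquad
d\,\alpha\sqrt q\le8+\frac{64J}{\sqrt q}.
\]
By \eqref{eq:alpha} and \eqref{eq:d}, we have $d\alpha\sqrt q\ge512r$ and $J\le10+r\log q$. Since $\sqrt q\ge3$ and $\log q\le2\sqrt q$, we obtain $512r\le8+640/3+128r$, which is false for $r\ge1$. This contradiction proves the theorem. \qed

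\section{Concluding Remarks}
We end with two comments on the scope of the argument.
\begin{itemize}
\item \textbf{The Cost of Halving:} Arguments over dyadic scales often lose a logarithmic factor. Here the number of scales multiplies only the term $l$, while the main term is $\sqrt{nl}$. It matters that the bucket size is a power of $n/l$ rather than of $n$, up to a constant factor. This keeps the number of scales at $O(k\log(n/l))$ and lets the proof cover the whole range of $l$.

\item \textbf{Locally Decodable Codes:} As a separate application, \cite{HKMMS} reproves a near-cubic lower bound for linear $3$-query locally decodable codes, which we have not treated. In that problem the coloring of the hyperedges is prescribed, whereas our proof uses the freedom to choose the color classes $\cD_i$ afresh at every scale. It would be interesting to know whether co-degree arguments can be avoided there too.
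\end{itemize}

\end{document}
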